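\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\GL}{\mathrm{GL}}

\title{Shelling eigenspace arrangements by hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller proved that the poset of $\zeta$-eigenspaces of a complex reflection group is
CL-shellable for the groups $G(m,p,n)$ and $G_4,\ldots,G_{34}$, using an analysis of colored
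cycles for the former and machine computation for some of the latter. We give a short proof
that uses neither. A one-line calculation with a Hermitian form shows that upper intervals are
geometric lattices, and the maximal eigenspaces are then ordered by sorting them into
hyperplanes. We also treat the three remaining exceptional groups, except for $E_8$ with
$\zeta$ of order $4$.
\end{abstract}

\maketitle

\section{Main question and results}\label{Sec:Intro}

Let $V=\CC^n$, and let $W\subset\GL(V)$ be a \emph{reflection group}: a finite group generated
by \emph{reflections}, which are elements whose fixed space is a hyperplane. Fix a primitive
$d^{\text{th}}$ root of unity $\zeta$. The eigenspaces $V(g,\zeta)=\ker(g-\zeta)$ for $g\in W$
form a poset $E(W,\zeta)$ under reverse inclusion. For $\zeta=1$ it is the lattice $\LL_W$ of
intersections of reflecting hyperplanes. We write $\Max(W,\zeta)$ for the set of
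$\zeta$-eigenspaces that are maximal under inclusion.

\begin{example*}
Let $\mathfrak S_5$ permute the coordinates of $\CC^5$. Then $\Max(\mathfrak S_5,-1)$ consists
of the $15$ permuted copies of the plane $\{z_1+z_2=z_3+z_4=z_5=0\}$. Each coordinate
hyperplane contains three of these planes, and cuts each of the other twelve in a line that
lies on one of the three. Hyperplanes that behave in this way are our main tool.
\end{example*}

Lehrer and Taylor~\cite[Appendix C]{LT} proposed studying the topology of $E(W,\zeta)$.
Miller~\cite{Miller} asked whether the poset $\widehat{E(W,\zeta)}$, obtained by adjoining a new
bottom $\hat0$ and a new top $\hat1$, is always CL-shellable. His main theorem is the following,
in which groups are named as in the Shephard--Todd classification~\cite{ST}.

\begin{theorem}[Miller]\label{Thm:Shelling}
If $W$ is $G(m,p,n)$ or one of $G_4,\ldots,G_{34}$, then $\widehat{E(W,\zeta)}$ is CL-shellable
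for every root of unity $\zeta$. Consequently the order complex of the proper part of
$E(W,\zeta)$ is pure and has the homotopy type of a bouquet of spheres.
\end{theorem}

It rests on a description of upper intervals, found also by Koonin~\cite{Koonin:General}.

\begin{theorem}[Miller, Koonin]\label{Thm:Geometric}
For any reflection group $W$ and any $E\in E(W,\zeta)$, the members of $E(W,\zeta)$ contained
in $E$ are the spaces $E\cap X$ with $X\in\LL_W$, and they form a geometric lattice. Moreover,
$E(W,\zeta)$ is closed under intersection.
\end{theorem}

For $G(m,p,n)$, Miller obtains Theorem~\ref{Thm:Geometric} by splitting and merging colored
cycles. He then encodes each maximal eigenspace as a word and checks, case by case, that the
lexicographic order is a recursive atom ordering. For several exceptional groups both theorems
depend on {\sc Magma}; for $G_{33}$ with $d=3$ the atom ordering is found by testing random
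candidates. Koonin proves Theorem~\ref{Thm:Geometric} for reflection cosets through a series of
reductions to irreducible groups~\cite{Koonin:General}, and constructs atom orderings for
$G(m,p,n)$ inside Dowling lattices~\cite{Koonin:Imprimitive}. With machine computations of
homology, he shows that $E(W,\zeta)$ is Cohen--Macaulay over $\mathbb Z$ for every
$W$~\cite{Koonin:General}.

We prove both theorems by hand, in \S\S\ref{Sec:General}--\ref{Sec:Exceptional}, using no result
of those three papers. Theorem~\ref{Thm:Geometric} takes a few lines and no classification.
For Theorem~\ref{Thm:Shelling}, one gluing lemma (Lemma~\ref{Lem:Glue}) handles both
$G(m,p,n)$ and $G_{33}$, and all other cases come down to the connectivity of a graph.

The last section is not needed for Theorem~\ref{Thm:Shelling}. It goes on to the groups
$G_{35},G_{36},G_{37}$, of types $E_6,E_7,E_8$.

\begin{theorem}\label{Thm:E}
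The conclusion of Theorem~\ref{Thm:Shelling} holds for $G_{35}$ and $G_{36}$, and it holds for
$G_{37}$ when $d\neq4$.
\end{theorem}

What this adds to~\cite{Miller} is shellability for $d=3$ in all three groups, and for $d=6$ in
the last two. We do not settle the case of $G_{37}$ with $d=4$.

\section{Preliminaries}\label{Sec:Prelim}

Fix a $W$-invariant positive definite Hermitian form $\langle\ ,\ \rangle$ on $V$. Let
$f_1,\ldots,f_n$ be basic invariants of $W$, of degrees $d_1,\ldots,d_n$, and let $a(d)$ count
the degrees divisible by $d$. We use three standard results.

\begin{proposition}[Springer {\cite[3.2 and 3.4]{Springer}}]\label{Prop:Springer}
The union of the spaces $V(g,\zeta)$ is the common zero set of the $f_i$ with $d\nmid d_i$.
The members of $\Max(W,\zeta)$ have dimension $a(d)$, and $W$ permutes them transitively.
\end{proposition}

\begin{proposition}[Steinberg {\cite[Thm.~1.5]{Steinberg}}]\label{Prop:Steinberg}
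The pointwise stabilizer in $W$ of a subspace is generated by the reflections it contains.
In particular, the fixed space of every element of $W$ belongs to $\LL_W$.
\end{proposition}

\begin{proposition}[Bj\"orner--Wachs {\cite[Thms.~3.2 and 5.1]{BW}}; see
{\cite[Lemma 3]{Sagan}}]\label{Prop:BW}
Let $P$ be a finite bounded graded poset in which $[x,\hat1]$ is a semimodular lattice for each
atom $x$. Suppose that the atoms are linearly ordered so that, whenever $x'$ precedes $x$ and
$y$ lies above both, there are an atom $x''$ preceding $x$ and an element $z$ covering $x$ with
$x''<z\leq y$. Then $P$ is CL-shellable.
\end{proposition}

If $\widehat P$ is graded and CL-shellable, then the order complex of $P$ is pure and shellable.
This remains so after a top or bottom element of $P$ is deleted, since that amounts to taking a
link. Thus the second assertion of Theorem~\ref{Thm:Shelling} follows from the first.

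Recall also that a complex subspace covered by finitely many subspaces lies in one of them.
Hence a finite set of subspaces of equal dimension is determined by its union, and
$\Max(W,\zeta)$ depends only on which degrees are divisible by $d$.

\section{General reductions}\label{Sec:General}

The first lemma is a form of a familiar fact about reflection length; compare
Carter~\cite{Carter} and Brady--Watt~\cite{BradyWatt}. Miller proves it, by another argument,
for maximal eigenspaces with $d$ a regular number.

\begin{lemma}\label{Lem:Cut}
Let $g\in W$, and let $r\in W$ be a reflection whose hyperplane $H$ does not contain
$V(g,\zeta)$. Then $V(g,\zeta)\cap H=V(gr,\zeta)$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. Choose $u\in V(g,\zeta)\setminus H$. If $grv=\zeta v$, then
\[
\langle rv,u\rangle=\langle grv,gu\rangle=\langle\zeta v,\zeta u\rangle=\langle v,u\rangle .
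\]
So $rv-v$ is orthogonal to $u$. It is also orthogonal to $H$, and hence is zero. Therefore
$v\in H$ and $gv=\zeta v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Geometric}]
Let $E=V(g,\zeta)$. Repeated use of Lemma~\ref{Lem:Cut} gives $E\cap X\in E(W,\zeta)$ for all
$X\in\LL_W$. For $h\in W$ we have $E\cap V(h,\zeta)=E\cap\ker(g^{-1}h-1)$, which is of this form
by Proposition~\ref{Prop:Steinberg}. So $E(W,\zeta)$ is closed under intersection, and its
members inside $E$ are exactly the $E\cap X$. These make up the intersection lattice of a
hyperplane arrangement in $E$, which is a geometric lattice ranked by codimension in $E$.
\end{proof}

We can now replace the poset by its set of atoms.

\begin{definition}
Let $\A$ be a finite set of $a$-dimensional subspaces of a complex vector space. Two members
are \emph{adjacent} if their intersection has dimension $a-1$. A \emph{shelling} of $\A$ is a
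linear order $\prec$ such that, whenever $A\prec B$, some $C\prec B$ is adjacent to $B$ and
contains $A\cap B$. If one exists, $\A$ is \emph{shellable}.
\end{definition}

If the members of $\A$ are pairwise adjacent, then any order is a shelling: take $C=A$.

\begin{corollary}\label{Cor:Reduce}
If $\Max(W,\zeta)$ is shellable, then $\widehat{E(W,\zeta)}$ is CL-shellable.
\end{corollary}

\begin{proof}
The atoms of $\widehat{E(W,\zeta)}$ are the members of $\Max(W,\zeta)$, all of dimension $a(d)$.
By Theorem~\ref{Thm:Geometric} the poset is graded, and the interval above an atom is a
geometric lattice with a new top, so it is semimodular. If $y$ lies above atoms $A\prec B$, take
$C$ as in the definition. Then $B\cap C$ covers $B$, and $C<B\cap C\leq A\cap B\leq y$ in the
poset. Apply Proposition~\ref{Prop:BW}.
\end{proof}

For a subspace $U$, let $\A_U$ be the set of members of $\A$ contained in $U$. Call $U$
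\emph{full} for $\A$ if
\[
U\cap\bigcup\A=\bigcup\A_U .
\]

\begin{lemma}\label{Lem:Glue}
Let $H_1,\ldots,H_t$ be hyperplanes that are full for $\A$, and suppose that each member of $\A$
lies in one of them. If every $\A_{H_i}$ is shellable, then so is $\A$.
\end{lemma}

\begin{proof}
List $\A$ in stages. At stage $i$, run through a shelling of $\A_{H_i}$ and append the members
not yet listed. Let $A\prec B$ be listed at stages $i\leq j$. If $i=j$, the shelling of
$\A_{H_j}$ supplies $C$, which is listed before $B$, at stage $j$ or earlier. If $i<j$, then
$B\not\subseteq H_i$, so $B\cap H_i$ has dimension $a-1$ and contains $A\cap B$. By fullness
$B\cap H_i$ is covered by the members of $\A_{H_i}$, so it lies in one of them, $C$. This $C$ is
adjacent to $B$ and is listed by the end of stage $i$.
\end{proof}

\begin{remark}
For the coordinate subspaces given by the facets of a pure simplicial complex, the hyperplane
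$z_v=0$ is full exactly when deleting the vertex $v$ leaves a pure complex of the same
dimension. Lemma~\ref{Lem:Glue} is thus a relative of the shedding vertex argument of Provan and
Billera~\cite{PB}.
\end{remark}

\section{$G(m,p,n)$ case of Theorem~\ref{Thm:Shelling}}\label{Sec:Monomial}

For $p\mid m$, the elements of $G(m,p,n)$ are the monomial matrices whose nonzero entries are
$m^{\text{th}}$ roots of unity with product an $(m/p)^{\text{th}}$ root of unity. Let $\ell$ be
the order of $\zeta^m$. A \emph{block} is a line in $\CC^n$ spanned by a vector with exactly
$\ell$ nonzero coordinates, whose $m^{\text{th}}$ powers are the $\ell$ distinct
$\ell^{\text{th}}$ roots of unity. For $0\leq a\ell\leq n$, let $\A(n,a)$ be the finite set of
all sums of $a$ blocks with disjoint supports, and let $Z(n,a)$ be its union.

A vector lies on a block with a given support $S$ exactly when it vanishes off $S$ and
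$\prod_{i\in S}(t-z_i^m)=t^\ell-c$ for some $c\in\CC$. It follows, on factoring $Q$, that
\begin{equation}\label{Eq:Z}
z\in Z(n,a)\iff\prod_{i=1}^n(t-z_i^m)=t^{\,n-a\ell}\,Q(t^\ell)\ \text{ for some polynomial }Q .
\end{equation}
This quickly recovers the description of the maximal eigenspaces given
in~\cite{Miller,Koonin:Imprimitive}.

\begin{lemma}\label{Lem:Max}
For $W=G(m,p,n)$ one has $\Max(W,\zeta)=\A(n,a(d))$.
\end{lemma}

\begin{proof}
As basic invariants take the elementary symmetric functions $f_k=e_k(z_1^m,\ldots,z_n^m)$ for
$k<n$, together with $f_n=(z_1\cdots z_n)^{m/p}$. For $k<n$ we have $d\mid\deg f_k$ if and only
if $\ell\mid k$, while $d\mid\deg f_n$ implies $\ell\mid n$. So the indices $k$ with
$d\mid\deg f_k$ are $\ell,2\ell,\ldots,a(d)\ell$. By Proposition~\ref{Prop:Springer}, the union
of the eigenspaces is defined by the vanishing of $e_k(z_1^m,\ldots,z_n^m)$ for all other
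$k\in\{1,\ldots,n\}$. By~\eqref{Eq:Z} this set is $Z(n,a(d))$.
\end{proof}

In view of Corollary~\ref{Cor:Reduce}, the next proposition proves Theorem~\ref{Thm:Shelling}
for $G(m,p,n)$.

\begin{proposition}\label{Prop:Monomial}
The set $\A=\A(n,a)$ is shellable.
\end{proposition}

\begin{proof}
We use induction on $n$. If $a=0$ there is only one member, so assume $a\geq1$.

\smallskip\noindent{\sf Case 1.} $n>a\ell$.
Each member lies in a coordinate hyperplane, and the members in a given one form a copy of
$\A(n-1,a)$. Canceling a factor $t$ in~\eqref{Eq:Z} shows that these hyperplanes are full. Apply
Lemma~\ref{Lem:Glue}.

\smallskip\noindent{\sf Case 2.} $n=a\ell$.
For $1\leq k\leq\ell$ put
\[
U_k=\{z\in\CC^n : z_j=\zeta^{j-1}z_1\text{ for }1\leq j\leq k\},\qquad \A_k=\A_{U_k}.
\]
A member of $\A$ lies in $U_k$ exactly when one of its blocks is spanned by a vector beginning
$(1,\zeta,\ldots,\zeta^{k-1})$.

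Each $U_k$ is full. Indeed, let $z\in U_k\cap Z(n,a)$. The polynomial
$\prod_i(t-z_i^m)=Q(t^\ell)$ vanishes at $t=z_1^m$, so it is divisible by
\[
t^\ell-z_1^{m\ell}=(t-z_1^m)\cdots(t-z_k^m)\prod_{j=k}^{\ell-1}(t-\zeta^{jm}z_1^m).
\]
Hence the first $k$ coordinates of $z$, together with $\ell-k$ others, give a point on a block
spanned by a vector beginning $(1,\zeta,\ldots,\zeta^{k-1})$. By~\eqref{Eq:Z} the remaining
coordinates give a point of $Z(n-\ell,a-1)$. So $z$ lies in a member of $\A_k$.

The set $\A_\ell$ is obtained by adding one fixed block to each member of $\A(n-\ell,a-1)$, so
it is shellable by induction. Suppose that $k<\ell$ and that $\A_{k+1}$ is shellable. The group
$G(m,1,n-k)$, acting on the last $n-k$ coordinates, preserves $U_k$ and $\A_k$. It can move any
member of $\A_k$ into $U_{k+1}$, because a block vector beginning $(1,\zeta,\ldots,\zeta^{k-1})$
has a later coordinate with $m^{\text{th}}$ power $\zeta^{km}$. Thus Lemma~\ref{Lem:Glue} applies
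to $\A_k$ and the translates of $U_{k+1}$, which are hyperplanes of $U_k$. Descending to $k=1$
shows that $\A_1=\A$ is shellable.
\end{proof}

\section{Exceptional cases of Theorem~\ref{Thm:Shelling}}\label{Sec:Exceptional}

The proof of the next lemma is the connectivity argument that Miller gives for regular numbers
$d$. Theorem~\ref{Thm:Geometric} makes regularity unnecessary.

\begin{lemma}\label{Lem:Small}
For any $W$, if $a(d)\leq2$ or $a(d)=n$, then $\Max(W,\zeta)$ is shellable.
\end{lemma}

\begin{proof}
If $a(d)$ is $0$ or $n$ there is one member, and if $a(d)=1$ the members are pairwise adjacent.
Let $a(d)=2$. If $E$ is a member and $r$ is a reflection with hyperplane $H$, then $rE$ contains
$E\cap H$, so it is equal or adjacent to $E$. Since $W$ is transitive on $\Max(W,\zeta)$ and
generated by reflections, the adjacency graph is connected. Order the members so that each one
after the first has an earlier neighbor. Given $A\prec B$, take $C=A$ if $A$ is adjacent to $B$.
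Otherwise $A\cap B=0$, and any earlier neighbor of $B$ will do.
\end{proof}

\begin{proposition}\label{Prop:Simplex}
Let $W$ be irreducible of rank $k+1$, with $k$ among its degrees, and suppose that $d\nmid k$
and $a(d)=k-1$. If some subgroup of $W$ preserves a hyperplane $H$ and acts on it as $G(d,d,k)$,
then $\Max(W,\zeta)$ is shellable.
\end{proposition}

\begin{proof}
Let $f$ be a basic invariant of degree $k$, and let $z_1,\ldots,z_k$ be the coordinates on $H$.
By irreducibility $H$ has at least $k+1$ translates under $W$. A nonzero form of degree $k$
cannot vanish on all of them, so $f|_H\neq0$. Invariance under the diagonal matrices of
$G(d,d,k)$ forces the $k$ exponents in any monomial of $f|_H$ to be congruent modulo $d$. Their
sum is $k$ and $d\nmid k$, so none of them is $0$. Hence $f|_H$ is a nonzero multiple of
$z_1\cdots z_k$.

By Proposition~\ref{Prop:Springer}, every $\zeta$-eigenvector in $H$ therefore lies in one of
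the spaces $K_i=\{z\in H:z_i=0\}$. Some diagonal matrix in $G(d,d,k)$ acts as $\zeta$ on $K_i$,
and $\dim K_i=a(d)$, so $K_i\in\Max(W,\zeta)$. Thus $H$ is full, and the members it contains are
the pairwise adjacent spaces $K_1,\ldots,K_k$. By transitivity every member lies in a translate
of $H$, and Lemma~\ref{Lem:Glue} applies.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ll@{\hskip 1.5cm}ll}
\toprule
$W$ & degrees & $W$ & degrees\\
\midrule
$G_{28}$ & $2,6,8,12$    & $G_{33}$ & $4,6,10,12,18$\\
$G_{29}$ & $4,8,12,20$   & $G_{34}$ & $6,12,18,24,30,42$\\
$G_{30}$ & $2,12,20,30$  & $G_{35}$ & $2,5,6,8,9,12$\\
$G_{31}$ & $8,12,20,24$  & $G_{36}$ & $2,6,8,10,12,14,18$\\
$G_{32}$ & $12,18,24,30$ & $G_{37}$ & $2,8,12,14,18,20,24,30$\\
\bottomrule
\end{tabular}
\medskip
\caption{The exceptional groups of rank at least $4$; see~\cite{ST}.}\label{Table:Degrees}
\end{table}

\begin{proof}[Proof of Theorem~\ref{Thm:Shelling} for $G_4,\ldots,G_{34}$]
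By Corollary~\ref{Cor:Reduce} and Lemma~\ref{Lem:Small} we may assume that $3\leq a(d)<n$.
Table~\ref{Table:Degrees} then leaves only $G_{33}$ with $d=3$ or $6$. These two values divide
the same degrees, so they give the same maximal eigenspaces. The group $G_{33}$ has rank $5$ and
has $G(3,3,4)$ as a parabolic subgroup~\cite[Appendix C]{OT}, so
Proposition~\ref{Prop:Simplex} applies with $d=3$ and $k=4$.
\end{proof}

\begin{remark}
The geometry in this last case is classical. The quartic invariant of $G_{33}$ defines the
Burkhardt quartic, and the translates of $H$ are its Steiner hyperplanes, each of which meets it
in four planes; see~\cite{Baker}.
\end{remark}

\section{Proof of Theorem~\ref{Thm:E}}\label{Sec:E}

By Corollary~\ref{Cor:Reduce}, Lemma~\ref{Lem:Small} and Table~\ref{Table:Degrees}, it is enough
to shell $\Max(W,\zeta)$ for $E_6$ with $d=2$, and for all three types with $d=3$. (In $E_7$ and
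$E_8$, the numbers $3$ and $6$ divide the same degrees.) The first case is
Proposition~\ref{Prop:Simplex} with $k=5$, since $W(D_5)=G(2,2,5)$ is a parabolic subgroup of
$W(E_6)$.

From now on $d=3$. Let $\Phi$ be the root system, in a real form of $V$ with inner product
$(\ ,\ )$. Roots have squared length $2$, and $s_\delta$ denotes the reflection in the root
$\delta$.

\begin{proposition}\label{Prop:E68}
In types $E_6$ and $E_8$, the set $\Max(W,\zeta)$ is shellable.
\end{proposition}

\begin{proof}
Here $a(3)=n/2$ and $W$ is real, so $g\mapsto E_g:=V(g,\zeta)$ is a bijection from the elements
$g\in W$ with $1+g+g^2=0$ onto $\Max(W,\zeta)$. Such elements satisfy $(\alpha,g\alpha)=-1$ for
all $\alpha\in\Phi$. Fix an ordering of $\Phi$ and a real linear form $\varphi$ that is injective
on $\Phi$. Put $g\prec h$ if $\varphi(g\alpha)<\varphi(h\alpha)$ for the first root $\alpha$ with
$g\alpha\neq h\alpha$.

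Let $g\prec h$, with $\alpha$ as above. The real space $K=\ker(g-h)$ is stable under $g$ and $h$,
because $g^2-h^2=h-g$. So is the root system $\Psi=\Phi\cap K^\perp$. By
Proposition~\ref{Prop:Steinberg}, $h^{-1}g$ is a product of reflections in roots of $\Psi$. Hence
$\epsilon:=g\alpha-h\alpha$ lies in $\mathbb Z\Psi$. Note that $(\epsilon,\alpha)=0$ and
$\varphi(\epsilon)<0$.

It suffices to find $\delta\in\Psi$ such that $h'=s_\delta hs_\delta$ satisfies
$\varphi(h'\alpha)<\varphi(h\alpha)$. Indeed, $h'$ agrees with $h$ on $K$, which contains all
roots before $\alpha$, so $h'\prec h$. Also $E_{h'}=s_\delta E_h$ contains
$E_h\cap\delta^\perp\supseteq E_g\cap E_h$, and is adjacent to $E_h$. As $g\alpha\neq\pm h\alpha$,
there are three cases.

\smallskip\noindent{\sf Case 1.} $(g\alpha,h\alpha)=1$.
Then $\epsilon$ is a root, and $\delta=\epsilon$ gives $h'\alpha=g\alpha$.

\smallskip\noindent{\sf Case 2.} $(g\alpha,h\alpha)=-1$.
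Then $\alpha+g\alpha+h\alpha$ has length $0$, so $g\alpha=h^2\alpha$. Hence
$3\alpha=\epsilon+2h\epsilon\in K^\perp$, and $\delta=\alpha$ gives $h'\alpha=g\alpha$.

\smallskip\noindent{\sf Case 3.} $(g\alpha,h\alpha)=0$.
We claim that $\epsilon=\delta_1+\delta_2$, where $\delta_i\in\Psi$, $(\delta_i,\alpha)=0$ and
$(\delta_i,h\alpha)=-1$. Given this, $\delta=\delta_i$ yields $h'\alpha=h\alpha+\delta_i$, and
$\varphi(\delta_i)<0$ for at least one $i$.

If $\alpha\in\Psi$, take $\delta_1=-h^{-1}g\alpha\in\Psi$. Its inner products with
$\alpha,g\alpha,h\alpha$ are $0,1,-1$, so $\delta_2=\epsilon-\delta_1$ is a root with the
required properties.

If $\alpha\notin\Psi$, write $\epsilon$ as a sum of as few roots of $\Psi$ as possible. The
summands have nonnegative inner products and $(\epsilon,\epsilon)=4$, so there are two of them,
$\delta_1$ and $\delta_2$, with $(\delta_i,\epsilon)=2$. No $g^j\alpha$ or $h^j\alpha$ lies in
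$\Psi$, so the inner products of $\delta_i$ with these roots belong to $\{0,\pm1\}$. This forces
$(\delta_i,g\alpha)=1$ and $(\delta_i,h\alpha)=-1$. Finally,
\[
(\delta_i,\alpha)=-1-(\delta_i,g^2\alpha)\leq0
\quad\text{and}\quad
(\delta_i,\alpha)=1-(\delta_i,h^2\alpha)\geq0 .\qedhere
\]
\end{proof}

\begin{proposition}
In type $E_7$, the set $\Max(W,\zeta)$ is shellable.
\end{proposition}

\begin{proof}
The $56$ minuscule weights form a $W$-orbit that is closed under negation. The stabilizer
$W_\lambda$ of such a weight acts on $\lambda^\perp$ as $W(E_6)$, and if $\mu\neq\pm\lambda$ is
another one, then $\lambda-\mu$ or $\lambda+\mu$ is a root. Since $a(3)=3$ for both $E_6$ and
$E_7$, transitivity shows that $\Max(W,\zeta)$ is the union of the sets $\Max(W_\lambda,\zeta)$.

Suppose that $v\in\lambda^\perp$ lies in some $E\in\Max(W_\mu,\zeta)$ with $\mu\neq\pm\lambda$.
Choose the sign of $\mu$ so that $\delta=\lambda-\mu$ is a root. Then $s_\delta$ fixes $v$ and
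sends $\mu$ to $\lambda$, so $v\in s_\delta E\in\Max(W_\lambda,\zeta)$. Thus $\lambda^\perp$ is
full, and the members it contains are those of $\Max(W_\lambda,\zeta)$. Now apply
Proposition~\ref{Prop:E68} and Lemma~\ref{Lem:Glue}.
\end{proof}

This completes the proof of Theorem~\ref{Thm:E}.

\end{document}
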